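\documentclass[twocolumn,journal]{IEEEtran}
\usepackage{amsfonts,amsmath,amssymb,amsthm,cite}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Remark}{Remark}
\newtheorem{Fact}{Fact}
\newcommand{\F}{\mathbf{F}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\vg}{\mathbf{g}}
\newcommand{\vh}{\mathbf{h}}
\newcommand{\vp}{\mathbf{p}}
\newcommand{\vq}{\mathbf{q}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{0}}

\begin{document}
\title{A Short Proof of the Generic Transformation Theorem for MDS Array
Codes over $\mathbf{F}_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li, Tang, and Hollanti showed that an $[n,k]$ binary MDS array code with
even sub-packetization level can be transformed so that any $r=n-k$ chosen
nodes have optimal rebuilding access. The sub-packetization level grows by
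a factor of $r$, and under certain conditions the other nodes keep their
normalized repair costs. Their proof builds a decoding procedure for each
property. In this paper, we prove the theorem for the same code by looking
only at the zeros of a codeword. The MDS property comes from one well-chosen
codeword of the base code, and the conditions on the repair matrices reduce
to one condition on their kernels. Each property then takes a few lines.
For $r=2$, we also give a pairing that needs neither an even
sub-packetization level nor any condition on the repair matrices.
\end{abstract}

\section{Introduction}
\IEEEPARstart{A}{distributed} storage system protected by an $[n,k]$ maximum
distance separable (MDS) code survives the loss of any $r=n-k$ nodes. When
only one node is lost, it should be rebuilt cheaply. The cost is measured by
the data that the other nodes send, the \textit{repair bandwidth}, and by
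the data that they read, the \textit{rebuilding access}. Dimakis
\textit{et al.} \cite{Dimakis} proved that if each node stores $\alpha$
symbols, then the repair bandwidth, and hence the rebuilding access, is at
least
\begin{equation}\label{eq:bound}
(n-1)\alpha/r.
\end{equation}

Li, Tang, and Tian \cite{LTT} attained \eqref{eq:bound} at any $r$ chosen
nodes of a nonbinary MDS code by pairing the symbols of $r$ codewords. The
same pairing appeared independently in the codes of Ye and Barg \cite{YB}
and of Sasidharan, Vajha, and Kumar \cite{SVK}. For binary codes, Hou and
Lee \cite{HL} carried it out in a polynomial ring, and Li, Tang, and
Hollanti \cite{LTH} gave a uniform transformation, whose properties are
collected in \cite[Theorem~4]{LTH}. Later work includes a parity-check
construction of binary codes with optimal access at all nodes \cite{MSLZ}
and an extension to cooperative repair \cite{ZXL}.

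In this paper, we give a short and self-contained proof of
\cite[Theorem~4]{LTH}. The arguments in \cite{LTT,SVK,LTH} establish the MDS
property by recovering all the underlying codewords in rounds, with each
round supplying symbols to be cancelled in the next. We show instead that a
nonzero codeword of the new code has no more zeros than a certain nonzero
codeword of the base code. The elementary fact behind this also proves both
repair properties.

The transformation in Section~\ref{sec:trans} is that of \cite{LTH}, and
several of our ingredients are also known. That its pairing can be read over
$\F_4$ is noted in \cite[Remark~1]{LTH}. The view of a pairing as an MDS
code of length four is from \cite{SVK}. Testing recoverability on a kernel
is standard, and is applied to parity-check matrices in \cite{YB}. Our choice
of a base codeword is suggested by the decoding order in \cite{LTT,SVK}.

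Section~II fixes the terminology. Section~III contains the whole proof,
followed by the pairing for $r=2$. Section~IV derives the two applications
given in \cite{LTH} and compares the proofs, and Section~V concludes.

\section{Preliminaries}
Write $[i,j)=\{i,\ldots,j-1\}$, and let $r=n-k\ge2$. An $[n,k]$
\textit{binary array code} with \textit{sub-packetization level} $\alpha$ is
an $\F_2$-subspace of $(\F_2^{\alpha})^n$ of dimension $k\alpha$. Node $s$
stores the component $\vc_s$ of a codeword $\vc$. The code is MDS if any $k$
nodes determine the codeword.

A \textit{repair strategy} for node $i$ is a family of binary
\textit{repair matrices} $S_{i,s}$, $s\ne i$, such that the downloads
$S_{i,s}\vc_s$ determine $\vc_i$. Its repair bandwidth is the sum of their
ranks, and its rebuilding access is their total number of nonzero columns.
These costs are \textit{normalized} by dividing by $k\alpha$, and are
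\textit{optimal} if they equal \eqref{eq:bound}. A strategy is
\textit{naive} if it downloads $k$ whole nodes.

By subtracting two codewords that give the same downloads, we obtain the
criterion used in all the proofs: \textit{linear downloads determine a node,
or the codeword, if and only if it vanishes whenever they all vanish.} In
particular, a code is MDS if and only if no nonzero codeword vanishes at $k$
nodes.

\section{The Generic Transformation and Its Properties}
We start from an $[n,k]$ binary MDS array code with sub-packetization level
$\alpha'$, the \textit{base code}. As in \cite{LTH}, the $r$ chosen nodes
are the \textit{target nodes} (TN) and the others are the \textit{remainder
nodes}. We number the nodes so that target node $j\in[0,r)$ is node $k+j$.

\subsection{An Example With Three Target Nodes}
Let $r=3$ and $\alpha'=2$, and identify $\F_2^2$ with
$\F_4=\{0,1,\omega,\omega^2\}$. Take three base codewords, and let
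$\vg_j^{(l)}$ be the symbol of codeword $l$ at target node $j$. The new code
leaves the remainder nodes alone and fills the target nodes as in
Table~\ref{tab:ex}.

\begin{table}[htbp]
\centering
\caption{The target nodes for $r=3$}\label{tab:ex}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|c|}
\hline
Row & TN $0$ & TN $1$ & TN $2$\\ \hline\hline
$0$ & $\vg_0^{(0)}$ & $\vg_1^{(0)}+\vg_0^{(1)}$ &
$\vg_2^{(0)}+\vg_0^{(2)}$\\ \hline
$1$ & $\vg_0^{(1)}+\omega\vg_1^{(0)}$ & $\vg_1^{(1)}$ &
$\vg_2^{(1)}+\vg_1^{(2)}$\\ \hline
$2$ & $\vg_0^{(2)}+\omega\vg_2^{(0)}$ & $\vg_1^{(2)}+\omega\vg_2^{(1)}$ &
$\vg_2^{(2)}$\\ \hline
\end{tabular}
\end{table}

Suppose that TN $0$ and TN $1$ store zero. The upper left $2\times2$ block
shows that codewords $0$ and $1$ vanish at these two nodes. If both of these
codewords are zero, the last row shows the same for codeword $2$. So the
first nonzero base codeword inherits the two zeros.

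\subsection{A Key Fact on the Pairing}
Let $\alpha'=\delta N$ with $N$ even, and let $\omega$ be the block diagonal
matrix with $\delta$ blocks equal to
\begin{equation*}
\begin{pmatrix}
\mathbf{I}_{N/2}&\mathbf{I}_{N/2}\\ \mathbf{I}_{N/2}&\mathbf{0}_{N/2}
\end{pmatrix}.
\end{equation*}
The operation $\va\boxplus_N\vb$ of \cite{LTH} is $\va+\omega\vb$. Since
$\omega^2+\omega+\mathbf{I}=\vz$, this matrix makes $\F_2^{\alpha'}$ a vector
space over $\F_4$. Its $\F_4$-subspaces are the binary subspaces invariant
under $\omega$. The base code is not assumed to be $\F_4$-linear.

\begin{Fact}\label{fact}
If two of the four vectors $\va$, $\vb$, $\va+\omega\vb$, $\va+\vb$ lie in an
$\F_4$-subspace $K$, then all four do.
\end{Fact}
\begin{proof}
Any two of the coefficient vectors $(1,0)$, $(0,1)$, $(1,\omega)$, $(1,1)$
span $\F_4^2$.
\end{proof}

\subsection{The Transformation and Its Proof}\label{sec:trans}
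Fix permutations $\pi_0,\ldots,\pi_{r-1}$ of $[0,r)$.

\textbf{Step 1 (generating).} Take $r$ arbitrary base codewords, called
\textit{instances},
\begin{equation*}
(\vf_0^{(l)},\ldots,\vf_{k-1}^{(l)},\vg_0^{(l)},\ldots,\vg_{r-1}^{(l)}),
\quad l\in[0,r).
\end{equation*}

\textbf{Step 2 (permuting).} Put $\vh_j^{(l)}=\vg_{\pi_l(j)}^{(l)}$.

\textbf{Step 3 (pairing).} Put
\begin{equation*}
\vy_j^{(l)}=\begin{cases}
\vh_j^{(l)}+\omega\vh_l^{(j)},& j<l,\\
\vh_j^{(l)},& j=l,\\
\vh_j^{(l)}+\vh_l^{(j)},& j>l.
\end{cases}
\end{equation*}

In \textit{row} $l$ of the new code $\mathcal{C}$, remainder node $i$ stores
$\vf_i^{(l)}$ and target node $j$ stores $\vy_j^{(l)}$. Its sub-packetization
level is $\alpha=r\alpha'$. Its dimension is $k\alpha$, since the remainder
nodes hold arbitrary data and determine the instances.

For all $j,l\in[0,r)$, the conclusion of Fact~\ref{fact} holds for
\begin{equation}\label{eq:four}
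\vh_j^{(l)},\quad \vh_l^{(j)},\quad \vy_j^{(l)},\quad \vy_l^{(j)}.
\end{equation}
Indeed, for $j\ne l$ these vectors have the required form up to order, and
for $j=l$ they are equal. In particular, taking $K=\{\vz\}$, two zeros in
\eqref{eq:four} force four.

\begin{Theorem}\label{thm:mds}
The code $\mathcal{C}$ is MDS.
\end{Theorem}
\begin{proof}
Suppose that a nonzero codeword vanishes at $k$ nodes, and let $J$ index the
target nodes among them. Choose a nonzero instance $l$, with $l\in J$ if
possible.

Let $j\in J$, so that $\vy_j^{(l)}=\vz$. If $l\in J$, then also
$\vy_l^{(j)}=\vz$. If not, instance $j$ is zero by the choice of $l$, and so
$\vh_l^{(j)}=\vz$. Either way \eqref{eq:four} has two zeros, whence
$\vg_{\pi_l(j)}^{(l)}=\vh_j^{(l)}=\vz$. Thus instance $l$ vanishes at $|J|$
target nodes and $k-|J|$ remainder nodes, which is impossible in the base
code.
\end{proof}

\begin{Theorem}\label{thm:target}
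Target node $j$ is determined by row $j$ of the other nodes. Hence its repair
bandwidth and rebuilding access are optimal.
\end{Theorem}
\begin{proof}
Suppose that these $(n-1)\alpha/r$ bits vanish. Then instance $j$ vanishes at
the $k$ remainder nodes, so it is zero. Hence
$\vy_j^{(j)}=\vh_j^{(j)}=\vz$, and for $l\ne j$ the two zeros $\vh_l^{(j)}$
and $\vy_l^{(j)}$ in \eqref{eq:four} force $\vy_j^{(l)}=\vz$.
\end{proof}

\begin{Theorem}\label{thm:rem}
Let remainder node $i$ have repair matrices $S_{i,s}$ in the base code, and
put $K_{j,l}=\ker S_{i,k+\pi_l(j)}$. If
\begin{equation}\label{eq:ker}
K_{j,l}=K_{l,j}\text{ is an $\F_4$-subspace for all }j\ne l,
\end{equation}
then node $i$ of $\mathcal{C}$ can be repaired with the same normalized
repair bandwidth and rebuilding access.
\end{Theorem}
\begin{proof}
In each row $l$, download $S_{i,s}\vf_s^{(l)}$ for
$s\in[0,k)\setminus\{i\}$ and $S_{i,k+\pi_l(j)}\vy_j^{(l)}$ for $j\in[0,r)$.
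Each repair matrix is used once per row, so both costs are multiplied by $r$.

Suppose that the downloads vanish. Then $\vh_j^{(l)}\in K_{j,l}$ for all
$j,l$. This is clear for $j=l$, and otherwise $K_{j,l}$ contains the last two
vectors of \eqref{eq:four}, hence all four. So the downloads of the base
strategy vanish on every instance, and $\vf_i^{(l)}=\vz$ for every $l$.
\end{proof}

The hypotheses in \cite{LTH} are expressed through three requirements for a
remainder node $i$.
\begin{itemize}
\item[R1.] (For a given $j$.) The matrix $S_{i,k+j}$ is block diagonal, with
blocks $T_{j,0},T_{j,0},\ldots,T_{j,\delta-1},T_{j,\delta-1}$ of order $N/2$.
\item[R2.] $\pi_l(j)=\pi_j(l)$ for all $j,l$.
\item[R3.] The blocks $T_{j,m}$ do not depend on $j$.
\end{itemize}
We can now deduce the main theorem.

\begin{Theorem}[{\cite[Theorem~4]{LTH}}]\label{thm:main}
For any $[n,k]$ binary MDS array code with sub-packetization level
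$\alpha'=\delta N$, $N$ even, and any choice of $r$ target nodes,
$\mathcal{C}$ is an $[n,k]$ binary MDS array code with sub-packetization
level $r\alpha'$ whose target nodes have optimal repair bandwidth and
rebuilding access. A remainder node keeps its normalized repair bandwidth and
rebuilding access if its base strategy is naive, or if
\begin{itemize}
\item[(i)] R1 holds for every $j$, and R2 or R3 holds; or
\item[(ii)] $r=2$, R2 holds, and R1 holds for the paired index $j=\pi_0(1)$,
which may be $0$ or $1$.
\end{itemize}
\end{Theorem}
\begin{proof}
Theorems~\ref{thm:mds} and~\ref{thm:target} give the first assertion, and
naive repair is available in any MDS code. A matrix as in R1 commutes with
$\omega$, so its kernel is an $\F_4$-subspace. Each of R2 and R3 gives
$S_{i,k+\pi_l(j)}=S_{i,k+\pi_j(l)}$. Hence (i) and (ii) both imply
\eqref{eq:ker}, and Theorem~\ref{thm:rem} applies.
\end{proof}

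\begin{Remark}
In \cite{LTH}, condition (ii) asks for R1 at $j=0$ or $j=1$ without naming the
paired index, and its proof is omitted. Whichever $j$ satisfies R1 becomes the
paired index under $\pi_l(u)=(l+u+j+1)\bmod2$, which satisfies R2. If different
remainder nodes call for different values of $j$, the code of
Theorem~\ref{thm:two} below serves them all at once.
\end{Remark}

\subsection{An Alternative Pairing for $r=2$ -- No Conditions Needed}
With two target nodes, $\omega$ can be dispensed with. Let $\alpha'$ be
arbitrary. Take two instances, leave the remainder nodes alone, and let target
node $j\in\{0,1\}$ store
\begin{equation}\label{eq:two}
\vg_j^{(j)}\quad\text{and}\quad\vg_{1-j}^{(0)}+\vg_{1-j}^{(1)}.
\end{equation}
Call this code $\mathcal{C}'$. Written in terms of instance $0$ and the sum of
the two instances, it is a piggybacking design in the sense of \cite{RSR}.

\begin{Theorem}\label{thm:two}
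The code $\mathcal{C}'$ is MDS with sub-packetization level $2\alpha'$, and its
target nodes have optimal repair bandwidth and rebuilding access. Every
remainder node keeps both normalized costs, whatever its repair matrices.
\end{Theorem}
\begin{proof}
Suppose that a codeword vanishes at $k$ nodes. By the second symbol in
\eqref{eq:two}, the sum of the instances has $k$ zeros, so the instances are
equal. By the first symbol, they then have $k$ zeros, so both are zero.

To repair target node $j$, read instance $j$ at the remainder nodes and
$\vg_{1-j}^{(1-j)}$ at the other target node. These $(n-1)\alpha'$ bits
determine every term in \eqref{eq:two}.

To repair remainder node $i$, download as in the base strategy from both rows
of the other remainder nodes. For $s=0,1$, apply $S_{i,k+s}$ to the stored
symbols $\vg_s^{(s)}$ and $\vg_s^{(0)}+\vg_s^{(1)}$. This determines the base
downloads for both instances at twice the base costs.
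\end{proof}

\section{Applications and Comparisons}
\subsection{Optimal Access at All Nodes From an Arbitrary Base Code}
\begin{Corollary}[\cite{LTH}]
A binary MDS array code with even $\alpha'$ can be transformed into one with
optimal rebuilding access at all nodes and sub-packetization level
$r^{\lceil n/r\rceil}\alpha'$.
\end{Corollary}
\begin{proof}
Cover the nodes by $\lceil n/r\rceil$ sets of size $r$, and use each in turn as
the target set, always with $N=\alpha'$. The matrix $\omega$ groups the bits of
a node into pairs, its $\F_4$-coordinates. By Theorem~\ref{thm:target}, a
target node is repaired by reading a fraction $1/r$ of these coordinates, the
same ones at every other node. Such a strategy satisfies \eqref{eq:ker}, and
the proof of Theorem~\ref{thm:rem} turns it into a strategy of the same kind in
each later round.
\end{proof}

\subsection{Base Codes Whose Systematic Nodes Are Optimally Repaired}
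\begin{Corollary}
A binary MDS array code with optimal repair bandwidth (or rebuilding access) at
its $k$ systematic nodes can be transformed into one with that property at all
nodes. The sub-packetization level is at most $2r\alpha'$, and is $2\alpha'$ if
$r=2$.
\end{Corollary}
\begin{proof}
Take the parity nodes as targets. For $r=2$, use Theorem~\ref{thm:two}.
Otherwise, as in \cite{LTH}, first stack two codewords, so that R1 holds with
$N=2\alpha'$ and $\delta=1$. Then apply Theorem~\ref{thm:main} with
$\pi_l(j)=(l+j)\bmod r$.
\end{proof}

For the $[6,4]$ code with $\alpha'=8$ in \cite[Example~2]{LTH}, this gives
sub-packetization level $16$ in place of $32$.

\subsection{Comparisons With the Earlier Proofs}
The proof in Section~III saves work in three places.
\begin{itemize}
\item \textbf{One instance suffices for the MDS property.} The proofs in
\cite{LTT,LTH} unpair a block of symbols, decode and re-encode some instances,
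cancel the results from a second block, and decode the remaining instances.
The proof in \cite{SVK} is an induction over rounds of decoding.
Theorem~\ref{thm:mds} applies the MDS property of the base code once, to one
codeword.
\item \textbf{One fact serves all three properties.} The three recovery rules
in \cite[Fact~1]{LTH} become the single Fact~\ref{fact}, applied to
$K=\{\vz\}$ or to the kernel of a repair matrix.
\item \textbf{One condition covers all non-naive cases.} Condition
\eqref{eq:ker} replaces the segment-by-segment calculation with block
matrices, and includes the case whose proof is omitted in \cite{LTH}.
\end{itemize}

\begin{Remark}
The XOR counts that accompany \cite[Theorems~1--3]{LTH} are not needed for
Theorem~\ref{thm:main}, but they can be read off by counting the uses of
Fact~\ref{fact}. Split each vector into halves so that
$\omega(\va_0,\va_1)=(\va_0+\va_1,\va_0)$. Any $\F_4$-combination of two
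vectors costs at most $3\alpha'/2$ XORs. The only case that is not immediate is
\begin{equation*}
\omega\va+\omega^2\vb=\big((\va_0+\vb_1)+\va_1,\ (\va_0+\vb_1)+\vb_0\big).
\end{equation*}
Recovering both $\va$ and $\vb$ from $\vp=\va+\omega\vb$ and $\vq=\va+\vb$
costs $2\alpha'$ XORs, through $\vb_1=\vp_0+\vq_0$, $\va_1=\vq_1+\vb_1$,
$\vb_0=\vp_1+\va_1$, and $\va_0=\vq_0+\vb_0$.

To reconstruct the file from $k$ nodes that include a set $J$ of $t$ target
nodes, treat the instances in $J$ first. In the proof of
Theorem~\ref{thm:mds}, the two zeros in \eqref{eq:four} then become two known
vectors. Besides $r$ base decodings, this takes at most
\begin{equation*}
\tbinom{t}{2}2\alpha'+\tfrac32t(r-t)\alpha'=\tfrac12(3rt-t^2-2t)\alpha'
\end{equation*}
XORs, as in \cite{LTH}. A target node takes one base encoding and at most
$\frac32(r-1)\alpha'$ XORs, against $\frac52(r-1)\alpha'$ there. Under (i) or
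(ii), a remainder node takes $r$ base repairs and $2\rho$ XORs for each pair
$j<l$, where $\rho$ is the rank of the repair matrix used on that pair. For
$\rho=\alpha'/r$, the total is the figure $(r-1)\alpha'$ of \cite{LTH}.
\end{Remark}

\section{Conclusion}
We proved the transformation theorem of Li, Tang, and Hollanti from one
observation: an $\F_4$-subspace that contains two of the four vectors of a
pairing contains all of them. For $r=2$, a pairing by plain sums gives the
conclusion of the theorem for every binary MDS array code and every repair
strategy.

\end{document}
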